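\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newcounter{lettered}
\renewcommand{\thelettered}{\Alph{lettered}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mthm}[lettered]{Theorem}
\newtheorem{mcor}[lettered]{Corollary}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dv}{div}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
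\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\lt}{\otimes^{\mathbf{L}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wX}{\widetilde{X}}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Serre's Intersection Theory over a Two-Dimensional Base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D22; Secondary 14C17, 13D07}
\keywords{Intersection multiplicity, normal surface, partial Euler characteristic}

\begin{document}
\begin{abstract}
We prove Serre's dimension inequality, vanishing, and positivity, with rational multiplicities, for arbitrary pairs of cycles on a scheme that is smooth over a normal surface. The main tool is a reduction to the diagonal that works over a singular base of any dimension. For rings that are smooth over a regular two-dimensional base, we also prove Serre's conjecture on partial Euler characteristics, including its case of equality.
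\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a Noetherian local ring, and let $M$ and $N$ be nonzero $A$-modules with $\ell(M\otimes_A N)<\infty$. (Modules are finitely generated unless we say otherwise.) If $M$ has finite projective dimension, Serre's formula \cite{Serre}
\[ \chi^A(M,N)=\sum_{j\geq 0}(-1)^j\ell(\Tor_j^A(M,N)) \]
assigns a multiplicity to their intersection. When $A$ is regular, three statements are now known:
\begin{itemize}
\item[(a)] $\dim M+\dim N\leq \dim A$;
\item[(b)] $\chi^A(M,N)=0$ if the inequality is strict;
\item[(c)] $\chi^A(M,N)>0$ if it is an equality.
\end{itemize}
Serre proved (a) in general, and (b) and (c) for power series rings over a field or a discrete valuation ring. Part (b) is due in general to Roberts \cite{Roberts} and Gillet--Soul\'e \cite{GS}, and non-negativity to Gabber \cite{Berthelot}. Skalit \cite{Skalit} obtained (c) for rings that are smooth over a regular base of dimension two. The general case of (c) was recently settled by OpenAI \cite{OAI}, with further proofs by Ma \cite{Ma} and Lau \cite{Lau}.

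These results leave aside two questions: what survives when $A$ is singular, and what can be said about the tails of the alternating sum. We answer both over a two-dimensional base. Our proofs do not use the general vanishing, non-negativity, or positivity theorems.

\subsection*{The Main Theorem}
Over singular rings, (a)--(c) can fail even for modules of finite projective dimension \cite{DHM,MaPS,KC}. For arbitrary modules, Serre's sum need not terminate. On a normal surface, however, Mumford \cite{Mumford} defined positive rational intersection numbers of curves. We show that Serre's and Mumford's theories belong to a single theory, valid in every dimension and in mixed characteristic.

\begin{mthm}\label{A}
Let $R$ be an excellent normal local domain of dimension two with algebraically closed residue field, and let $R\to A$ be an essentially smooth local homomorphism. For all nonzero $A$-modules $M,N$ with $\ell(M\otimes_AN)<\infty$, the rational number $\mu(M,N)$ of Definition \ref{mu} has the following properties.
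\begin{itemize}
\item[(a)] $\dim M+\dim N\leq\dim A$.
\item[(b)] If $\dim M+\dim N<\dim A$, then $\mu(M,N)=0$.
\item[(c)] If $\dim M+\dim N=\dim A$, then $\mu(M,N)>0$.
\item[(d)] $\mu$ is symmetric, biadditive, and independent of the choices in its definition. It equals $\chi^A(M,N)$ if $\pd_AM<\infty$, and it equals Mumford's intersection number for two curves when $A=R$.
\end{itemize}
\end{mthm}

Together with Serre's theorem over a discrete valuation ring, this covers every point of a scheme that is smooth over a normal surface over an algebraically closed field. Neither module is assumed to have finite projective dimension, and the singularities need not be rational or $\mathbb{Q}$-factorial. The hypothesis on the dimension is optimal, since the normal threefold $xy=uv$ contains two planes meeting in a point.

There are earlier extensions of Mumford's construction. Vistoli's Alexander schemes \cite{Vistoli} have rational Chow rings, but the surfaces in that class must have rational exceptional curves. Enokizono \cite{Enokizono} and Langer \cite{Langer} intersect two Weil divisors with a collection of Cartier divisors on a normal variety. Theorem \ref{A} concerns cycles of arbitrary codimension.

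As in \cite{Serre} and \cite{Skalit}, we begin with the fibre product of the two supports over the base. The new point is that at a generic point $V$ of this product, both modules become \emph{finite} over an extension $R_V$ of a localization of $R$. For $M$ of finite projective dimension this gives a formula
\[ \chi^A(M,N)=\sum_V c_V\,\chi^{R_V}(M_V,N_V),\qquad c_V\geq0, \]
over a base of any dimension (Theorem \ref{reduction}). The smooth variables contribute only the coefficients $c_V$. We prove this in Section \ref{generalities}, and combine it with Mumford's construction in Sections \ref{two} and \ref{proofA}.

\subsection*{Partial Euler Characteristics}
If $\Tor_j^A(M,N)$ has finite length for all $j\geq i$, put
\[ \chi_i^A(M,N)=\sum_{j\geq i}(-1)^{j-i}\ell(\Tor_j^A(M,N)). \]
Serre also conjectured that these numbers are non-negative. We use the precise form proved for unramified rings by Lichtenbaum \cite{Lichtenbaum} and Hochster \cite{Hochster}.

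\begin{conj}\label{chi}
Let $A$ be a regular local ring and let $i\geq1$. If $\Tor^A_j(M,N)$ has finite length for all $j\geq i$, then $\chi^A_i(M,N)\geq0$, with equality only if all these modules vanish.
\end{conj}

\begin{mthm}\label{B}
Let $A$ be a regular local ring admitting a flat local homomorphism to $R[[X_1,\dots,X_n]]$, where $R$ is a complete regular local ring of dimension at most two. Then Conjecture \ref{chi} holds for every localization of $A$ at a prime.
\end{mthm}

By \cite[Cor.~5.5 and Prop.~6.4]{Skalit}, the hypothesis holds for the local rings of a scheme smooth over a regular base of dimension at most two, and for those of the point blowup of an unramified regular local ring. It holds, for instance, for the ramified ring $\mathbb{Z}_p[[U,V,X_1,\dots,X_n]]/(p-f(U,V))$ with any $f\in(U,V)^2$.

\begin{mcor}\label{C}
Let $A$ be as in Theorem \ref{B}.
\begin{itemize}
\item[(a)] If $0<\ell(M\otimes_AN)<\infty$, then $\chi^A(M,N)\leq\ell(M\otimes_AN)$. Equality holds if and only if $M$ and $N$ are Cohen--Macaulay of complementary dimensions.
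\item[(b)] Let $B=A/fA$ with $f$ a nonzero non-unit, and let $M,N$ be $B$-modules with $\pd_BM<\infty$. If $\Tor_i^B(M,N)=0$ for some $i\geq1$, then $\Tor_j^B(M,N)=0$ for all $j\geq i$.
\end{itemize}
\end{mcor}

These are proved in Section \ref{partial}. We do not decide Conjecture \ref{chi} over bases of dimension three or more. There we obtain only a reduction of non-negativity to the base (Corollary \ref{ascent}).

\section{Generalities on Reduction to the Diagonal}\label{generalities}
\subsection{Koszul Complexes}
In this subsection $C$ is a Noetherian local ring and $L$ is a complex whose total homology is finitely generated. We write $H_j=H_j(L)$, and define $\chi_i(L)=\sum_{j\geq i}(-1)^{j-i}\ell(H_j)$ when these lengths are finite. The full Euler characteristic is $\chi(L)$. The next two lemmas adapt to complexes the Koszul computations of \cite[IV]{Serre} and \cite{Lichtenbaum}.

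\begin{lem}\label{one}
Let $x$ lie in the maximal ideal of $C$, and put $L'=L\otimes K(x)$. Suppose $H_j(L')$ has finite length for all $j\geq i$. Then $(0:_{H_{i-1}}x)$ has finite length, $\dim H_j\leq1$ for $j\geq i$, and
\[ \chi_i(L')=\ell(0:_{H_{i-1}}x)+\sum_{\fq}\chi_i(L_\fq)\,\ell(C/(\fq,x)), \]
where $\fq$ runs over the non-maximal primes in $\bigcup_{j\geq i}\Supp H_j$.
\end{lem}
\begin{proof}
The exact sequences
\begin{equation}\label{kos}
0\to H_j/xH_j\to H_j(L')\to(0:_{H_{j-1}}x)\to0
\end{equation}
give the first two assertions, and they show that
\[ \chi_i(L')=\ell(0:_{H_{i-1}}x)+\sum_{j\geq i}(-1)^{j-i}\bigl(\ell(H_j/xH_j)-\ell(0:_{H_j}x)\bigr). \]
The expression in parentheses is $\sum_\fq\ell((H_j)_\fq)\,\ell(C/(\fq,x))$ by \cite[A.2.7]{Fulton}.
\end{proof}

\begin{lem}\label{many}
Let $\mathbf{x}=x_1,\dots,x_n$ lie in the maximal ideal, and suppose $L\otimes K(\mathbf{x})$ has homology of finite length. Then
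\[ \chi_i(L\otimes K(\mathbf{x}))\geq\sum_{V}e(\mathbf{x};C/V)\,\chi_i(L_V), \]
where $V$ runs over the primes in $\Supp L$ with $\dim C/V=n$. Equality holds if $H_j=0$ for $j<i$. In particular, it holds for $\chi$.
\end{lem}
\begin{proof}
The support of $L$ meets the zero locus of $\mathbf{x}$ only at the closed point, so it has dimension at most $n$. We induct on $n$, the case $n=0$ being trivial. Put $L'=L\otimes K(x_1)$. By induction, the left side is at least
\[ \sum_\fw e(x_2,\dots,x_n;C/\fw)\,\chi_i(L'_\fw), \]
summed over the primes $\fw\in\Supp L'$ of dimension $n-1$. Lemma \ref{one}, applied over $C_\fw$, gives
\[ \chi_i(L'_\fw)\geq\sum_{V\subset\fw}\chi_i(L_V)\,\ell(C_\fw/(V,x_1)). \]
Now use the associativity formula
\[ \sum_{\fw\supset V}\ell(C_\fw/(V,x_1))\,e(x_2,\dots,x_n;C/\fw)=e(\mathbf{x};C/V). \]
If $H_j=0$ for $j<i$, the same is true of $L'$, and all the discarded terms are zero.
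\end{proof}

\subsection{Passing to the Base}
Let $R$ be an excellent local domain of any dimension, and let $R\to A$ be an essentially smooth local homomorphism of relative dimension $n$. Let $C$ be the localization of $A\otimes_RA$ at the preimage of the maximal ideal of $A$ under multiplication. The kernel of $C\to A$ is generated by a regular sequence $\Delta$ of length $n$.

Write $M_{(1)}$ and $N_{(2)}$ for the base changes of $A$-modules along the two flat maps $A\to C$. Then
\begin{equation}\label{diag}
M\lt_AN\simeq(M_{(1)}\lt_CN_{(2)})\otimes K(\Delta).
\end{equation}
Put $\Sigma(M,N)=\Supp(M_{(1)}\otimes_CN_{(2)})$. If $\ell(M\otimes_AN)<\infty$, this set has dimension at most $n$.

\begin{thm}\label{reduction}
Let $M,N$ be nonzero $A$-modules with $\ell(M\otimes_AN)<\infty$. To each minimal prime $V$ of $\Sigma(M,N)$, lying over $\fr\subset R$, one can attach
\begin{itemize}
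\item a complete Noetherian local ring $R_V$, flat over $R_\fr$, with maximal ideal $\fr R_V$ and algebraically closed residue field;
\item nonzero $R_V$-modules $M_V,N_V$ with $\ell(M_V\otimes_{R_V}N_V)<\infty$;
\item a rational number $c_V\geq0$, which is positive exactly when $\dim C/V=n$.
\end{itemize}
These data have the following properties.
\begin{itemize}
\item[(a)] If $M=A/P$ and $N=A/Q$ with $P,Q$ prime, then for each $V$,
\[ \dim M+\dim N-\dim A=(\dim M_V+\dim N_V-\dim R_V)-(n-\dim C/V). \]
\item[(b)] If $\pd_AM<\infty$, then $\pd_{R_V}M_V<\infty$, and
\[ \chi_i^A(M,N)\geq\sum_Vc_V\,\chi_i^{R_V}(M_V,N_V)\qquad(i\geq0), \]
with equality for $i=0$.
\end{itemize}
\end{thm}
\begin{proof}
\textbf{Step 1:} (The generic point.) Let $\fp$ and $\fq$ be the contractions of $V$ under the two maps $A\to C$, and put $\kappa=\kappa(\fr)$. The localization at $V$ of
\[ A_\fp/(\ann M,\fr)\otimes_\kappa A_\fq/(\ann N,\fr) \]
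is Artinian, and it is faithfully flat over each factor. Hence both factors are Artinian. Moreover $V$ corresponds to a minimal prime of $\kappa(\fp)\otimes_\kappa\kappa(\fq)$.

Choose tuples $t$ in $A_\fp$ and $t'$ in $A_\fq$ lifting transcendence bases of $\kappa(\fp)$ and $\kappa(\fq)$ over $\kappa$. The ring $\kappa(\fp)\otimes_\kappa\kappa(\fq)$ is finite free over the domain $\kappa(t)\otimes_\kappa\kappa(t')$, so its minimal primes contract to zero. Thus $t,t'$ together form a transcendence basis of $\kappa(V)$.

\textbf{Step 2:} (Construction.) Let $R(t)$ be the localization of the polynomial ring $R_\fr[t]$ at the extension of $\fr$, and define $R(t')$ and $R(t,t')$ likewise. We have local homomorphisms
\[ R(t)\to A_\fp,\qquad R(t')\to A_\fq,\qquad R(t,t')\to C_V, \]
each with a finite extension of residue fields. The first two are flat by the fibrewise criterion, since $A$ is flat over $R$ and $R(t)/\fr$, $R(t')/\fr$ are fields.

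Let $\Omega$ be an algebraic closure of $\kappa(V)$. By \cite[$0_{\rm III}$, 10.3.1]{EGA}, there is a complete Noetherian local ring $R_V$, flat over $R(t,t')$, with maximal ideal $\fr R_V$ and residue field $\Omega$. The inclusion $\kappa(V)\subset\Omega$ determines a maximal ideal in each of
\[ A_\fp\otimes_{R(t)}R_V,\qquad A_\fq\otimes_{R(t')}R_V,\qquad C_V\otimes_{R(t,t')}R_V. \]
Call the three localizations $A_1$, $A_2$, and $C'$. They have residue field $\Omega$. They are flat over $A_\fp$, $A_\fq$, and $C_V$ respectively, with Artinian closed fibres. Also $A_1$ and $A_2$ are flat over $R_V$, and $C'$ is a localization of $A_1\otimes_{R_V}A_2$. Put
\[ M_V=M\otimes_AA_1,\qquad N_V=N\otimes_AA_2,\qquad\lambda_V=\ell(C'/VC'). \]
Set $c_V=e(\Delta;C/V)/\lambda_V$ if $\dim C/V=n$, and $c_V=0$ otherwise. We choose the rings and the numbers $c_V$ once for each $V$; they do not involve $M$ or $N$.

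By Step 1, $A_1/(\ann M)A_1$ has Artinian closed fibre over $R_V$. It is essentially of finite type over this henselian ring and has the same residue field, so it is finite over $R_V$ \cite[Tag 04GG]{Stacks}. The same holds for $A_2/(\ann N)A_2$. Thus $M_V$ and $N_V$ are finite $R_V$-modules, and flatness gives
\begin{equation}\label{dims}
\dim M_V=\dim M_\fp,\qquad\dim N_V=\dim N_\fq,\qquad\dim R_V=\dim R_\fr.
\end{equation}

\textbf{Step 3:} (Comparison of $\Tor$.) Let $F$ and $G$ be free resolutions of $M$ and $N$ over $A$. Then $F\otimes_AA_1$ and $G\otimes_AA_2$ are $R_V$-flat resolutions of $M_V$ and $N_V$. Their tensor product over $R_V$ has homology annihilated by $\ann M$ and $\ann N$. The ring
\[ A_1/(\ann M)A_1\otimes_{R_V}A_2/(\ann N)A_2 \]
is finite over $R_V$, and it is local because all residue fields are $\Omega$. Localizing to $C'$ therefore does not change this homology, and we obtain
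\begin{equation}\label{compare}
(M_{(1)}\lt_CN_{(2)})\otimes_CC'\simeq M_V\lt_{R_V}N_V.
\end{equation}
Consequently
\[ \ell(\Tor_j^{R_V}(M_V,N_V))=\lambda_V\,\ell(\Tor_j^C(M_{(1)},N_{(2)})_V)<\infty. \]
If $F$ is bounded, then $M_V$ has finite flat dimension, hence finite projective dimension. Part (b) now follows from \eqref{diag} and Lemma \ref{many}.

\textbf{Step 4:} (Dimensions.) Let $\tau$ be the transcendence degree of the residue field of $A$ over that of $R$. Then $\dim A=\dim R+n-\tau$. The dimension formula \cite[15.6]{Matsumura} gives
\[ \dim A/\fp=\dim R/\fr+\trdeg_\kappa\kappa(\fp)-\tau, \]
and similarly for $A/\fq$ and $C/V$. By Step 1,
\[ \dim C/V=\dim A/\fp+\dim A/\fq-\dim R/\fr+\tau. \]
Since our rings are catenary, \eqref{dims} gives
\begin{gather*}
\dim A/P=\dim A/\fp+\dim M_V,\qquad\dim A/Q=\dim A/\fq+\dim N_V,\\
\dim R=\dim R/\fr+\dim R_V.
\end{gather*}
Substitution yields (a).
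\end{proof}

\begin{cor}\label{ascent}
Consider the complete flat local extensions $R'$ of the rings $R_\fr$ that have maximal ideal $\fr R'$ and algebraically closed residue field. If Serre's dimension inequality holds for all pairs of modules over each $R'$, then it holds for all pairs over $A$. If $R$ is regular and $\chi_i\geq0$ over each $R'$ for pairs with tensor product of finite length, then the same is true over $A$.
\end{cor}
\begin{proof}
The first assertion reduces to quotients by primes, where Theorem \ref{reduction}(a) applies. The second follows from Theorem \ref{reduction}(b).
\end{proof}

\section{The Two-Dimensional Case}\label{two}
Suppose $T$ is a regular scheme, proper over a Noetherian local ring, and $\cF,\cG$ are coherent sheaves whose supports meet only over the closed point. We write
\[ \chi_T(\cF,\cG)=\chi(\RG(T,\cF\lt\cG)), \]
and extend this bilinearly to rational combinations of sheaves.

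\subsection{Mumford's Pairing}
Let $R'$ be an excellent normal local domain of dimension $h\leq2$ with algebraically closed residue field. If $h=2$, it has a resolution of singularities that is an isomorphism away from the closed point \cite{Lipman78}. The exceptional curves $E_j$ have connected union and negative definite intersection matrix \cite[\S14]{Lipman69}.

The \emph{Mumford pullback} of a Weil divisor $D$ is the unique $\mathbb{Q}$-divisor that agrees with $D$ off the exceptional locus and has intersection number zero with each $E_j$. For divisors $D,D'$ with no common component, $(D\cdot D')$ is the intersection number of their pullbacks. It does not depend on the resolution, and it is positive if $D$ and $D'$ are effective and nonzero \cite[II(b)]{Mumford}.

For $R'$-modules $M,N$ with $\ell(M\otimes N)<\infty$, define
\[ \langle M,N\rangle=\begin{cases}
\rank(M)\,\ell(N)&\text{if }\dim M=h,\ \dim N=0,\\
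\ell(M)\rank(N)&\text{if }\dim M=0,\ \dim N=h,\\
(\dv M\cdot\dv N)&\text{if }h=2,\ \dim M=\dim N=1,\\
0&\text{otherwise.}
\end{cases} \]
Here $\dv M$ is the cycle of a torsion module in codimension one.

\begin{lem}\label{surface}
Let $M,N$ be nonzero with $\ell(M\otimes N)<\infty$.
\begin{itemize}
\item[(a)] We have $\dim M+\dim N\leq h$. The pairing $\langle M,N\rangle$ is biadditive. It is positive if equality holds, and zero otherwise.
\item[(b)] If $\pd M<\infty$, then $\langle M,N\rangle=\chi^{R'}(M,N)$.
\end{itemize}
\end{lem}
\begin{proof}
Since $R'$ is a domain, a module of dimension $h$ has full support, and its partner then has finite length. As $h\leq2$, this proves the inequality. The rest of (a) follows from the definition and Mumford's positivity.

For (b), we may assume $N=R'/\fp$ with $\fp$ prime. If $\fp$ is maximal, both sides equal $\rank M$. If $\fp=0$, both equal $\ell(M)$. In the remaining case, $h=2$ and $\fp$ has height one. A finite free resolution $F$ of $M$ is then exact at $\fp$. Its determinant \cite{KM} is a rational function $g$ with $\dv g=\dv M$, and $g$ is a unit at $\fp$. The Euler characteristic of $F\otimes R'/\fp$ is the order of $g$ on the curve $\Spec R'/\fp$. This is also Mumford's intersection number of that curve with the principal divisor $\dv g$.
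\end{proof}

\subsection{Lifting Cycles to a Resolution}
Now let $(R,\fm,k)$ and $A$ be as in Theorem \ref{A}. Put $S=\Spec R$ and $X=\Spec A$. Fix a resolution $\wS\to S$ as above, with exceptional curves $E_j$, and a closed point $z\in\wS$. The scheme $\wX=\wS\times_SX$ is regular and proper over $X$.

To a prime $P\subset A$ we attach a rational combination $\alpha_P$ of coherent sheaves on $\wX$, each annihilated by $P$. If $\fm A\subset P$, set
\[ \alpha_P=[\mco_{z\times_S\Spec A/P}]. \]
Otherwise, let $\widetilde{Y}$ be the strict transform of $\Spec A/P$, and set
\[ \alpha_P=[\mco_{\widetilde{Y}}]+\sum_{\fp,j}m_{\fp j}\,[\mco_{E_j\times_S\Spec A/\fp}]. \]
Here $\fp$ runs over those minimal primes of $P+\fm A$ that have height one over $P$. The rational numbers $m_{\fp j}$ are determined by requiring that
\begin{equation}\label{orth}
\chi\bigl(\RG(\wX,\alpha_P\lt\mco_{E_i\times_SX})_\fp\bigr)=0\quad\text{for all such }\fp\text{ and all }i.
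\end{equation}
The lengths in \eqref{orth} are finite because $\fp$ is minimal over $P+\fm A$. The sheaf indexed by $(\fp',j)$ contributes $(E_i\cdot E_j)$ if $\fp'=\fp$, and zero otherwise. By negative definiteness, \eqref{orth} has a unique solution.

\begin{defn}\label{mu}
For $A$-modules $M,N$ with $\ell(M\otimes_AN)<\infty$, put
\[ \mu(M,N)=\sum_{P,Q}\ell(M_P)\,\ell(N_Q)\,\chi_{\wX}(\alpha_P,\alpha_Q), \]
where $P$ and $Q$ run over the minimal primes of $M$ and $N$.
\end{defn}

\section{Proof of the Main Theorem}\label{proofA}
We keep the notation of the last subsection and of Theorem \ref{reduction}. Each ring $R_V$ is normal, and $S_V=\wS\times_S\Spec R_V$ is regular. Indeed, if $\fr\neq\fm$, then $R_V$ is a field or a discrete valuation ring and $S_V=\Spec R_V$. If $\fr=\fm$, then $R\to R_V$ is formally smooth because $k$ is perfect, and hence regular because $R$ is excellent \cite{Andre}. In that case $S_V$ is a resolution of $\Spec R_V$, whose exceptional curves are the $E_j\otimes_k\Omega$. Thus Lemma \ref{surface} applies to every $R_V$.

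\begin{prop}\label{formula}
Let $M=A/P$ and $N=A/Q$, with $P,Q$ prime and $\ell(M\otimes_AN)<\infty$. Then
\[ \mu(M,N)=\sum_Vc_V\,\langle M_V,N_V\rangle. \]
\end{prop}
\begin{proof}
Let $\cF$ and $\cG$ be coherent sheaves on $\wX$, annihilated by $P$ and $Q$ respectively. The scheme $T=\wS\times_S\Spec C$ is regular and has two flat projections $p_1,p_2$ to $\wX$. The complex of $C$-modules
\[ L=\RG(T,p_1^*\cF\lt p_2^*\cG) \]
has finitely generated total homology, supported in $\Sigma(M,N)$. Since $A$ and $C$ are flat over $R$, the Koszul complex on $\Delta$ resolves $\mco_{\wX}$ on $T$. Hence $L\otimes K(\Delta)\simeq\RG(\wX,\cF\lt\cG)$, and Lemma \ref{many} gives
\[ \chi_{\wX}(\cF,\cG)=\sum_Vc_V\lambda_V\,\chi(L_V). \]

Let $\cF_V$ be the pullback of $\cF$ to $\wS\times_S\Spec A_1$. Because $A_1/PA_1$ is finite over $R_V$, we may regard $\cF_V$ as a coherent sheaf on $S_V$. Define $\cG_V$ similarly, using $A_2$. Apply the computation of \eqref{compare} over the affine open subsets of $\wS$. Together with flat base change for cohomology, it gives
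\[ L\otimes_CC'\simeq\RG(S_V,\cF_V\lt\cG_V). \]
Thus $\lambda_V\chi(L_V)=\chi_{S_V}(\cF_V,\cG_V)$. It remains to show that
\begin{equation}\label{local}
\chi_{S_V}((\alpha_P)_V,(\alpha_Q)_V)=\langle M_V,N_V\rangle.
\end{equation}

\textbf{Case 1:} ($\fr\neq\fm$.) The sheaves lying over $\fm$ disappear, so $(\alpha_P)_V=[M_V]$ and $(\alpha_Q)_V=[N_V]$. Since $R_V$ is regular, \eqref{local} is Lemma \ref{surface}(b).

\textbf{Case 2:} ($\fr=\fm$.) By Step 1 of Theorem \ref{reduction}, the contraction $\fp$ of $V$ is minimal over $P+\fm A$. Its height over $P$ is $u=\dim M_V$. There are three possibilities.
\begin{itemize}
\item If $u=0$, then $P=\fp$ contains $\fm$. So $(\alpha_P)_V$ is a skyscraper sheaf of length $\ell(M_V)$.
\item If $u=2$, no correction term of $\alpha_P$ is supported at $\fp$. So $(\alpha_P)_V$ is a sheaf that agrees with $M_V$ off the exceptional locus, and it has the same rank.
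\item If $u=1$, then $(\alpha_P)_V$ is a combination of torsion sheaves. Its associated $\mathbb{Q}$-divisor agrees with $\dv M_V$ off the exceptional locus. The flat base change of \eqref{orth} along $A_\fp\to A_1$ says that this divisor is orthogonal to every exceptional curve. It is therefore the Mumford pullback of $\dv M_V$.
\end{itemize}
The same description applies to $(\alpha_Q)_V$, with $v=\dim N_V$ in place of $u$, and $u+v\leq2$ by Lemma \ref{surface}(a). On the regular surface $S_V$, pairing a sheaf with a skyscraper gives its rank times the length of the skyscraper. Pairing two torsion sheaves gives the intersection number of their divisors. This proves \eqref{local} for every pair $(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By the definition of $\mu$, it suffices to prove (a)--(c) for $M=A/P$ and $N=A/Q$. The set $\Sigma(M,N)$ is nonempty. For each of its minimal primes $V$, Theorem \ref{reduction}(a) reads
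\[ \dim A-\dim M-\dim N=(\dim R_V-\dim M_V-\dim N_V)+(n-\dim C/V). \]
Both summands on the right are non-negative, the first by Lemma \ref{surface}(a). This proves (a).

If the left side is positive, then for every $V$ either $\langle M_V,N_V\rangle=0$ or $c_V=0$. If the left side is zero, then for every $V$ both of these numbers are positive. Proposition \ref{formula} now gives (b) and (c).

For (d), let $M,N$ be arbitrary with $\ell(M\otimes_AN)<\infty$, and put
\[ \Phi(M,N)=\sum_Vc_V\langle M_V,N_V\rangle, \]
summed over the $n$-dimensional primes $V\in\Sigma(M,N)$. For fixed $V$, the operations $M\mapsto M_V$ and $N\mapsto N_V$ are exact. They send one member of a pair to zero if $V$ does not belong to the set $\Sigma$ of that pair. Hence $\Phi$ is biadditive. It agrees with $\mu$ on quotients by primes, by Proposition \ref{formula}.

Choose prime filtrations of $M$ and $N$. If a prime occurring in one of them is not minimal in the support, it contributes zero, by (a) and (b). Thus $\Phi=\mu$. In particular, $\mu$ is biadditive and is independent of $\wS$ and $z$. Symmetry is clear from Definition \ref{mu}, as is the agreement with Mumford's number when $A=R$. Finally, if $\pd_AM<\infty$, then Theorem \ref{reduction}(b) and Lemma \ref{surface}(b) give $\chi^A(M,N)=\Phi(M,N)$.
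\end{proof}

\section{Partial Euler Characteristics}\label{partial}
We strengthen Conjecture \ref{chi} to a condition that passes through Koszul complexes, and then verify that condition on the fibre product.

\begin{defn}
Let $L$ be a complex with finitely generated total homology over a Noetherian ring. We call $L$ \emph{$i$-positive} if the following holds for every prime $\fp$: whenever $\bigoplus_{j\geq i}H_j(L)_\fp$ is nonzero of finite length, we have
\[ \chi_i(L_\fp)>0\qquad\text{and}\qquad\fp\in\Ass H_{i-1}(L). \]
\end{defn}

\begin{lem}\label{passes}
If $L$ is $i$-positive, then so is $L'=L\otimes K(x)$ for every element $x$.
\end{lem}
\begin{proof}
Localize at a prime $\fp$ where $\bigoplus_{j\geq i}H_j(L')$ is nonzero of finite length. Then $x\in\fp$. Put $H=H_{i-1}(L)$ and $Z=(0:_Hx)$. For every prime $\fq$ occurring in Lemma \ref{one}, the hypothesis gives $\chi_i(L_\fq)>0$ and $\fq\in\Ass H$.

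We claim that $Z\neq0$ or that some such $\fq$ exists. If no $\fq$ exists, then $\bigoplus_{j\geq i}H_j(L)$ has finite length. If this module is nonzero, then $\fp\in\Ass H$, so $Z\neq0$. If it is zero, then $Z\neq0$ by \eqref{kos}. This proves the claim, and Lemma \ref{one} gives $\chi_i(L')>0$.

By \eqref{kos}, it remains to show that $\fp\in\Ass(H/xH)$. Suppose first that $Z\neq0$. Since $Z$ has finite length, the module $H'=H^0_\fp(H)$ is nonzero and $x$ is regular on $H/H'$. So the nonzero module $H'/xH'$ of finite length embeds in $H/xH$. Suppose next that $Z=0$. Then $x$ is regular on $H$, and $H$ has a one-dimensional associated prime $\fq$. Thus $\depth H=1$ and $\depth H/xH=0$.
\end{proof}

\subsection{A Depth Lemma}
Let $(D,\fp)$ be a regular local ring of dimension $d$, and let $U,W$ be nonzero $D$-modules. The complex $U\lt_DW$ has a minimal free resolution of length $\pd U+\pd W$. Its depth is therefore $d-\pd U-\pd W$. If $q$ is the largest index with $\Tor_q^D(U,W)\neq0$, this depth is at least $-q$, with equality when $\Tor_q^D(U,W)$ has finite length. In particular, $q\geq d-\depth U-\depth W$.

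Lichtenbaum's rigidity theorem \cite{Lichtenbaum} states that over any regular local ring, the vanishing of one $\Tor$ module forces that of all higher ones. Consequently
\begin{equation}\label{nonzero}
\Tor_j^D(U,W)\neq0\qquad\text{for }0\leq j\leq d-\dim U-\dim W.
\end{equation}

\begin{lem}\label{depth}
In this situation, suppose that $q\geq1$ and that $\Tor_q^D(U,W)$ has finite length.
\begin{itemize}
\item[(a)] We have $\fp\in\Ass\Tor^D_{q-1}(U,W)$.
\item[(b)] Suppose also that $q=2$, that $\Tor_1^D(U,W)$ has finite length, and that $\Tor_3^D(\Ext^a(U,D),\Ext^b(W,D))=0$ for all $a,b$. Then $\fp\in\Ass(U\otimes_DW)$.
\end{itemize}
\end{lem}
\begin{proof}
Put $a=\pd U$ and $b=\pd W$, so that $a+b=d+q$. Let
\[ F=\RHom(U,D)[a],\qquad G=\RHom(W,D)[b], \]
and denote their homology modules by $F_j$ and $G_j$. These vanish for $j<0$, and $F_0,G_0\neq0$. Since $\Ext^m(-,D)$ is supported in codimension at least $m$, we have
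\begin{equation}\label{extdim}
\dim F_j\leq d-a+j,\qquad\dim G_j\leq d-b+j.
\end{equation}

By local duality, the Matlis dual of $H_j(F\lt G)$ is $H^{j-q}_\fp(U\lt W)$. If $\Tor_l(U,W)$ has finite length for all $l>q-j$, the hypercohomology spectral sequence identifies this with $H^0_\fp(\Tor_{q-j}(U,W))$. So we must prove $H_1(F\lt G)\neq0$ for (a), and $H_2(F\lt G)\neq0$ for (b).

By \eqref{nonzero} and \eqref{extdim}, $\Tor_j(F_0,G_0)\neq0$ for $0\leq j\leq q$. The truncation map $F\lt G\to F_0\lt G_0$ is surjective on $H_1$, which proves (a).

For (b), suppose first that $F_1\neq0$. Then $\Tor_1(F_1,G_0)\neq0$, again by \eqref{nonzero} and \eqref{extdim}. Put $F'=\tau_{\geq1}F$. The composite
\[ H_2(F'\lt G)\to H_2(F'\lt G_0)\to\Tor_1(F_1,G_0) \]
is surjective, so its first arrow is nonzero. The map $H_2(F'\lt G_0)\to H_2(F\lt G_0)$ is injective, because $\Tor_3(F_0,G_0)=0$. Thus $H_2(F'\lt G)\to H_2(F\lt G_0)$ is nonzero. It factors through $H_2(F\lt G)$, which is therefore nonzero.

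The case $G_1\neq0$ is symmetric. If $F_1=G_1=0$, then $H_2(F\lt G)$ surjects onto $\Tor_2(F_0,G_0)\neq0$.
\end{proof}

\subsection{The Fibre Product}
Let $(R,\fm)$ be a complete regular local ring of dimension at most two. Put
\[ A=R[[X_1,\dots,X_n]],\qquad C=R[[X_1,\dots,X_n,Y_1,\dots,Y_n]]. \]
We use the two flat maps $A\to C$ given by $X_l\mapsto X_l$ and $X_l\mapsto Y_l$. Formula \eqref{diag} holds with $\Delta=(X_l-Y_l)_l$. Write
\[ T_j(M,N)=\Tor_j^C(M_{(1)},N_{(2)}). \]
These are Serre's completed $\Tor$ modules over $R$. We need the following facts \cite[Prop.~2.1 and Lemma~2.3]{Skalit}: $T_j=0$ for $j>\dim R$, and $T_2(M,N)=0$ if $\fm$ contains a non-zerodivisor on $M$ or on $N$.

\begin{prop}\label{product}
For all $A$-modules $M,N$ and all $i\geq1$, the complex $M_{(1)}\lt_CN_{(2)}$ is $i$-positive.
\end{prop}
\begin{proof}
Let $\fp\subset C$ be a prime at which $\bigoplus_{j\geq i}T_j(M,N)$ is nonzero of finite length. Let $q$ be the top nonvanishing degree at $\fp$, so $i\leq q\leq2$. If $i=q$, positivity is clear and Lemma \ref{depth}(a) supplies the associated prime.

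This leaves $i=1$ and $q=2$, in which case $\dim R=2$. The $\Ext$ modules in Lemma \ref{depth}(b) are obtained from $A$-modules by the two flat base changes, so their $\Tor_3$ vanishes. That lemma therefore supplies the associated prime. We must still show that $\ell(T_1(M,N)_\fp)>\ell(T_2(M,N)_\fp)$.

Let $M_0\subset M$ and $N_0\subset N$ be the submodules of $\fm$-power torsion. The ideal $\fm$ contains a non-zerodivisor on each of $M/M_0$ and $N/N_0$. The long exact sequences in the two variables give
\begin{equation}\label{torsion}
T_2(M_0,N_0)\cong T_2(M,N),\qquad T_1(M_0,N_0)\hookrightarrow T_1(M,N).
\end{equation}
In particular, $\fp$ contains a minimal prime $\fq$ of $T_0(M_0,N_0)$.

We claim that the Euler characteristic of the modules $T_j(M_0,N_0)_\fq$ is zero. By additivity, it is enough to treat two modules annihilated by $\fm$. Their base changes $U,W$ are modules over the regular ring $\overline{C}=C_\fq/\fm C_\fq$. The Koszul complex on two generators of $\fm$ shows that $U\lt_{C_\fq}\overline{C}$ has homology $U$, $U^2$, $U$. Hence
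\[ \chi^{C_\fq}(U,W)=(1-2+1)\,\chi^{\overline{C}}(U,W)=0, \]
as claimed. It follows that
\[ \ell(T_1(M_0,N_0)_\fq)=\ell(T_0(M_0,N_0)_\fq)+\ell(T_2(M_0,N_0)_\fq)>\ell(T_2(M_0,N_0)_\fq). \]
Thus $\fq$ lies in the support of $T_1(M_0,N_0)$. By \eqref{torsion}, this module has finite length at $\fp$, so $\fq=\fp$. The desired inequality now follows from \eqref{torsion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $A'=R[[X_1,\dots,X_n]]$. By \eqref{diag}, Proposition \ref{product}, and $n$ applications of Lemma \ref{passes}, the derived tensor product of any two $A'$-modules is $i$-positive for every $i\geq1$.

Let $\fp$ be a prime of $A$, and choose a prime $\fp'$ of $A'$ minimal over $\fp A'$. The map $A_\fp\to A'_{\fp'}$ is flat and local with Artinian closed fibre. Base change along it commutes with $\Tor$ and multiplies lengths by a fixed positive integer. Every $A_\fp$-module is a localization of an $A$-module, so Conjecture \ref{chi} holds for $A_\fp$.
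\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(a) We have $\ell(M\otimes_AN)-\chi^A(M,N)=\chi_1^A(M,N)$. By Theorem \ref{B}, this is non-negative, and it is zero exactly when all higher $\Tor$ modules vanish. The top nonvanishing degree is $\dim A-\depth M-\depth N$. In view of Serre's dimension inequality, this is zero exactly when $M$ and $N$ are Cohen--Macaulay of complementary dimensions.

(b) We follow Lichtenbaum's argument for the unramified case \cite{Lichtenbaum}. Suppose the assertion fails, and localize at a minimal prime of $\bigoplus_{j>i}\Tor_j^B(M,N)$. For $j\geq i$, the lengths $t_j=\ell(\Tor_j^B(M,N))$ are then finite and not all zero. Moreover $t_i=0$, and $t_j=0$ for large $j$. In the change-of-rings sequence
\[ \Tor^B_{j+1}\to\Tor^B_{j-1}\to\Tor^A_j\to\Tor^B_j\to\Tor^B_{j-2}, \]
let $r_j$ be the length of the image of the last map. For $j>i$,
\[ \ell(\Tor_j^A(M,N))=(t_{j-1}-r_{j+1})+(t_j-r_j), \]
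and both summands are non-negative. The alternating sum telescopes to
\[ \chi^A_{i+1}(M,N)=t_i-r_{i+1}\leq0. \]
By Theorem \ref{B}, $\Tor^A_j(M,N)=0$ for all $j>i$, so all the summands vanish. This gives $t_j=r_{j+2}=t_{j+2}$ for $j\geq i$. Hence every $t_j$ is zero, a contradiction.
\end{proof}

\end{document}
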